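\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,times}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\MaxErr}{MaxErr}
\newcommand{\OptT}{\mathsf{OptLTToe}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Toe}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Near-Optimal Noise Generation for Streaming\\
Differential Privacy via Repeated Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A differentially private counter publishes noisy running totals of a stream of
length $n$. When the noise is Gaussian, its accuracy and memory use are governed
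by a factorization of the lower triangular all-ones matrix. Dvijotham, McMahan,
Pillutla, Steinke, and Thakurta (2024) proved that memory $O(\log^2(n/\mu))$
suffices to come within an additive $\mu$ of the best lower triangular Toeplitz
factorization. Their proof rests on rational approximation in the complex plane.

We give a short proof using real linear algebra and the binomial series. We
start from a trivial factorization and repeatedly replace one factor by a
rescaled average of the two. Each round doubles the memory, and a single
quadratic inequality tracks the approximation ratio. The argument recovers the
full theorem, including its explicit constants, and lowers the memory to
$O(\log n\cdot\log(\log(n)/\mu))$.
\end{abstract}

\tableofcontents

\section{Introduction}

In \emph{continual counting} \cite{DNPR10,CSS11}, numbers $x_0,\dots,x_{n-1}$
arrive one by one, and after each arrival we publish a differentially private
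estimate of the total so far. The exact totals form the vector $Ax$, where
$A\in\R^{n\times n}$ has ones on and below the diagonal and zeros above it. Any
factorization $A=BC$ gives a mechanism: draw a vector $z$ of independent
Gaussians and publish $B(Cx+z)=Ax+Bz$.

\paragraph{Privacy and utility:}
Privacy requires the scale of $z$ to be proportional to $\|C\|_{1\to2}$, the
largest Euclidean norm of a column of $C$. The noisiest output multiplies this
scale by $\|B\|_{2\to\infty}$, the largest Euclidean norm of a row of $B$. So,
whatever the privacy parameters, the quantity to minimize is
\[
  \MaxErr(B,C)\coloneqq\|B\|_{2\to\infty}\,\|C\|_{1\to2}.
\]

\paragraph{Streaming noise generation:}
The mechanism must produce $(Bz)_k$ upon reading $z_k$, and it cannot reread
earlier entries. In private machine learning each entry is a vector whose
dimension $m$ is the size of the model, so only a few entries fit in memory. The
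factorization $A=A\cdot I$ needs just a running sum, but has $\MaxErr=\sqrt n$.
The factorization $A=A^{1/2}\cdot A^{1/2}$ has $\MaxErr=\log(n)/\pi+O(1)$, but
its direct implementation stores all of $z$. Dvijotham, McMahan, Pillutla,
Steinke, and Thakurta \cite{DMPST24} showed that one can nearly have the
advantages of both.\footnote{We use their model of computation. Real numbers
and arithmetic operations have unit cost, and the coefficients of the streaming
algorithm are fixed in advance. We make no claim about floating point
stability.}

\subsection{Our Contributions}

We give an elementary and self-contained proof of the main theorem of
\cite{DMPST24}, with a better bound on time and space.

\begin{thm}[Main Result -- Informal version of Theorem~\ref{thm:formal}]
\label{thm:main}
Let $n\ge1$ and $0<\mu<1$, and put $L\coloneqq3+\log n$. There are lower
triangular Toeplitz matrices $B,C\in\R^{n\times n}$ satisfying:
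\begin{itemize}
\item \textbf{Validity:} $BC=A$.
\item \textbf{Near-optimality:} $\MaxErr(B,C)\le\OptT(n)+\mu$. Here $\OptT(n)$
is the least $\MaxErr$ of any lower triangular Toeplitz factorization of $A$,
and
\[
  \OptT(n)=\sum_{k=0}^{n-1}\left(4^{-k}\binom{2k}{k}\right)^2
  \le1+\frac{0.57722+\log n}{\pi}.
\]
\item \textbf{Efficiency:} Both $Bz$ and $C^{-1}z$ can be computed from the
stream $z$ with space and time per step $O(L\log(L/\mu))$.
\end{itemize}
\end{thm}

Outside the trivial case $n=1$ we have $L\log(L/\mu)=O(\log^2(n/\mu))$, so this
contains \cite[Theorem~1.1]{DMPST24}. Theorem~\ref{thm:formal} likewise contains
the version with explicit constants, \cite[Theorem~4.6]{DMPST24}.

Taking $\mu=1/L$ gives error $\OptT(n)+o(1)$ in space $O(\log n\log\log n)$.
Every factorization, Toeplitz or not, has $\MaxErr\ge\log(n)/\pi-O(1)$
\cite{Mat93,MNT20}, so this error is within an additive constant of the
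unrestricted optimum. This answers the question, raised after Theorem~1.2 of
\cite{DMPST24}, of whether space below $\log^2n$ is compatible with Toeplitz
structure or with such an additive guarantee. It does not reach the space
$O(\log n)$ conjectured in Section~9 of that paper.

\subsection{Our Algorithms \& Techniques}

The best lower triangular Toeplitz factorization has equal factors. We therefore
take a cheap factorization and move its factors toward each other:
\begin{equation}\label{eq:idea}
  (B,\;C)\ \longmapsto\ \left(\tfrac12(B+C),\;2A(B+C)^{-1}\right),
\end{equation}
followed by a rescaling. The product remains exactly $A$.

\paragraph{Tracking the error (\S\ref{sec:balanced}, \S\ref{sec:iterate}):}
Call a factorization $\kappa$-balanced if
$\|Bv\|^2+\|Cv\|^2\le2\kappa\ip{Bv}{Cv}$ for every vector $v$. We prove three
facts.
\begin{enumerate}
\item A $\kappa$-balanced factorization has $\MaxErr\le\kappa\cdot\OptT(n)$.
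\item A round of averaging replaces $\kappa$ by
$\frac12(\sqrt\kappa+1/\sqrt\kappa)$.
\item The factorization $A\cdot I$, suitably rescaled, is $2n$-balanced.
\end{enumerate}
The analysis is then a scalar recursion. For $n=10^6$, the values of $\kappa$
after the first five rounds are about $707$, $13.3$, $1.96$, $1.057$, and
$1.0004$.

\paragraph{Tracking the memory (\S\ref{sec:sampling}):}
After $i$ rounds, multiplication by $C^{-1}$ is a linear recurrence of order at
most $2^{i-1}$. About $\log_2L$ rounds bring $\kappa$ down to a constant, and
about $\log_2\log(1/\eta)$ further rounds bring it to $1+\eta$. The memory is
thus $O(L\log(1/\eta))$, and we take $\eta=\mu/L$.

\section{Background}

Indices start at zero, logarithms are natural, and $\|\cdot\|$ is the Euclidean
norm of a vector or the operator norm of a matrix. Let $S$ be the $n\times n$
shift matrix, with ones just below the diagonal and zeros elsewhere. The real
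lower triangular Toeplitz matrices are the polynomials in $S$, so they form a
commutative algebra $\Toe$. In particular,
\[
  A=I+S+\dots+S^{n-1}=(I-S)^{-1}.
\]
Since $S^n=0$, any $X\in\Toe$ with nonzero diagonal has an inverse in $\Toe$.
The first column $Xe_0$ is a longest column of $X$, and its reversal, the last
row, is a longest row. Hence
\begin{equation}\label{eq:norms}
  \|X\|_{2\to\infty}=\|X\|_{1\to2}=\|Xe_0\|\qquad\text{for all }X\in\Toe.
\end{equation}

\subsection{Prior Work on Low-Memory Factorizations}

The binary tree mechanism \cite{DNPR10,CSS11} uses $O(\log n)$ space but loses a
constant factor in the error. Fichtenberger, Henzinger, and Upadhyay
\cite{FHU23} obtained the optimal leading constant from $A^{1/2}$.

Dvijotham et al.\ \cite{DMPST24} introduced buffered linear Toeplitz (BLT)
matrices, which are low-degree rational functions of $S$. Our factors belong to
this class, and the idea of using it is theirs. To choose the rational function,
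they discretize an integral formula for the square root, obtaining a complex
version of Newman's theorem \cite{New64}. They bound the discretization error by
Poisson summation and the Fourier transform of the hyperbolic secant. A weighted
Parseval identity and an integral estimate for each factor then carry the bound
over to matrices. None of these steps is needed here. Later accounts of BLTs
\cite{MP25,Pil25} restate their guarantee, and we know of no other proof of it.
Binning \cite{AP24,HKU25} is an elementary alternative, but its proven space
bound is $\widetilde O(\sqrt n)$ and its factors are not Toeplitz.

\subsection{The Optimal Lower Triangular Toeplitz Factorization}

Let $f_k\coloneqq4^{-k}\binom{2k}{k}$. Since $f_0=1$ and
$f_{k+1}/f_k=(2k+1)/(2k+2)$, these numbers are positive and decreasing. The
binomial series and its square give
\begin{equation}\label{eq:binomial}
  \sum_{k\ge0}f_kx^k=\frac1{\sqrt{1-x}}\quad(0\le x<1),
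  \qquad\qquad
  \sum_{i+j=k}f_if_j=1\quad(k\ge0).
\end{equation}
Thus $F\coloneqq\sum_{k<n}f_kS^k$ satisfies $F^2=A$. Write $f\coloneqq Fe_0$ for
its first column.

The optimality of $F\cdot F$ is \cite[Proposition~2.2]{DMPST24}. We keep the
multipliers $\lambda$ of that proof, but replace its Lagrangian and
Perron--Frobenius arguments by one use of Cauchy--Schwarz, in the manner of the
Schur test.\footnote{The sums $\sum_{k<n}f_k^2$ are Landau's constants
\cite{Lan13}, which arise in a dual extremal problem for bounded power series.}

\begin{prop}[Value of the optimum]\label{prop:opt}
We have $\OptT(n)=\|f\|^2\le1+(\gamma+\log n)/\pi$, where $\gamma<0.57722$ is
Euler's constant. In particular, $\OptT(n)\le\min\{n,L\}$.
\end{prop}
\begin{proof}
Let $\lambda\coloneqq F^T(I-S^T)f$. The entries of $f$ are positive and
decreasing, so $(I-S^T)f$ has nonnegative entries, and hence so does $\lambda$.
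Also $F^T\lambda=A^T(I-S^T)f=f$, which says that
$\sum_{j<n-i}\lambda_{i+j}f_j=f_i$ for each $i<n$.

Suppose $B,C\in\Toe$ have first columns $b,c$ and $BC=A$. Then
$\sum_{i+j=k}b_ic_j=1$ for $k<n$, so
\[
  \sum_{k<n}\lambda_k=\sum_{i+j<n}\lambda_{i+j}b_ic_j
  \le\Bigg(\sum_{i+j<n}\lambda_{i+j}\frac{f_j}{f_i}\,b_i^2\Bigg)^{1/2}
     \Bigg(\sum_{i+j<n}\lambda_{i+j}\frac{f_i}{f_j}\,c_j^2\Bigg)^{1/2}
  =\|b\|\,\|c\|.
\]
The left side does not depend on $B,C$, and equality holds for $B=C=F$. By
\eqref{eq:norms}, $\OptT(n)=\|f\|^2$, which is at most $n$.

Finally, $kf_k^2$ increases to $1/\pi$ by Wallis's product, and
$\sum_{k=1}^{n-1}1/k-\log n$ increases to $\gamma$. Hence
$\|f\|^2\le1+\sum_{k=1}^{n-1}1/(\pi k)\le1+(\gamma+\log n)/\pi\le L$.
\end{proof}

\subsection{Other Related Work}

\paragraph{Scaled Newton iterations:}
The iteration we use is classical. The map \eqref{eq:idea} is Heron's (or
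Newton's) method for the square root, and our recursion for $\kappa$ is the one
obeyed by the ratio of the two terms in the arithmetic--geometric mean. The
rescaled method goes back to Rutishauser \cite{Rut63} and Ninomiya \cite{Nin70};
see also \cite[Section~V.5]{Bra86}. Beckermann \cite{Bec13} and Gawlik
\cite{Gaw19} applied it to matrices, and our $\kappa_i$ is $1/\alpha_i$ in the
lowest-order iteration of \cite{Gaw19}. The substitution $T=(B-C)(B+C)^{-1}$
below is also a standard device for Newton's method \cite{Hig08}.

\paragraph{Error bounds for non-normal matrices:}
All eigenvalues of $A$ equal $1$, so they say little about the speed of
convergence. The general bound in \cite{Gaw19} handles such matrices through
spectral sets, elliptic functions, and Zolotarev numbers. We use none of these
results. What we add is the application to continual counting and a direct
analysis, in which the scaling parameter itself bounds the approximation ratio
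for $\MaxErr$.

\subsection*{Notation Summary}
\begin{center}
\begin{tabular}{ll}
\toprule
$n$, $m$, $d$ & Stream length, dimension of each entry, number of buffers.\\
$L$ & $3+\log n$.\\
$S$, $\Toe$ & The shift matrix and the algebra of real polynomials in $S$.\\
$A$, $F$ & The prefix sum matrix $(I-S)^{-1}$ and its square root.\\
$e_0$, $f$ & The first standard basis vector and the column $Fe_0$.\\
\bottomrule
\end{tabular}
\end{center}

\section{Factorizations via Repeated Averaging}

We now prove Theorem~\ref{thm:main}. We analyze one round of averaging
(\S\ref{sec:balanced}), iterate it (\S\ref{sec:iterate}), give the streaming
algorithm (\S\ref{sec:sampling}), and choose the number of rounds
(\S\ref{sec:together}).

\subsection{Balanced Factorizations}\label{sec:balanced}

\begin{defn}[Balance]
Let $\kappa\ge1$. A pair $B,C\in\Toe$ with $BC=A$ is \emph{$\kappa$-balanced} if
\begin{equation}\label{eq:balanced}
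  \|Bv\|^2+\|Cv\|^2\le2\kappa\,\ip{Bv}{Cv}\qquad\text{for all }v\in\R^n.
\end{equation}
\end{defn}

\begin{prop}[Properties of balanced factorizations]\label{prop:balanced}
Let $(B,C)$ be $\kappa$-balanced.
\begin{itemize}
\item \textbf{Near-optimality:} $\MaxErr(B,C)\le\kappa\,\|f\|^2$.
\item \textbf{Progress:} The average $P\coloneqq\frac12(B+C)$ is invertible. With
$\kappa'\coloneqq\frac12(\sqrt\kappa+1/\sqrt\kappa)\ge1$, the pair
\begin{equation}\label{eq:step}
  B'\coloneqq P/\sqrt{\kappa'},\qquad C'\coloneqq\sqrt{\kappa'}\,AP^{-1}
\end{equation}
is $\kappa'$-balanced.
\end{itemize}
\end{prop}
\begin{proof}
The diagonal entries of $B$ and $C$ have product $1$, so they have the same sign
and $P$ is invertible. Let $T\coloneqq(B-C)(B+C)^{-1}\in\Toe$. Then
\[
  B=(I+T)P,\qquad C=(I-T)P,\qquad A=(I-T^2)P^2.
\]
In terms of $w=Pv$, which ranges over $\R^n$, inequality \eqref{eq:balanced}
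reads $\|w\|^2+\|Tw\|^2\le\kappa(\|w\|^2-\|Tw\|^2)$. That is,
\[
  \|T\|^2\le\delta\coloneqq\frac{\kappa-1}{\kappa+1}<1.
\]

\emph{Near-optimality.} By \eqref{eq:binomial}, the series
$G\coloneqq\sum_{k\ge0}f_kT^{2k}$ converges absolutely in $\Toe$, with
$\|G\|^2\le1/(1-\delta)$ and $G^2=\sum_{k\ge0}T^{2k}=(I-T^2)^{-1}$. Hence
\[
  (P-GF)(P+GF)=P^2-G^2A=0.
\]
The two factors on the left add up to $2P$, so one of them has nonzero diagonal
and is invertible. The other is then zero. Thus $Pe_0=\pm Gf$, and
\[
  \MaxErr(B,C)\le\frac{\|Be_0\|^2+\|Ce_0\|^2}{2}
  =\|Pe_0\|^2+\|TPe_0\|^2
  \le\frac{1+\delta}{1-\delta}\,\|f\|^2=\kappa\,\|f\|^2.
\]

\emph{Progress.} Clearly $B',C'\in\Toe$ and $B'C'=A$. Let $Q\coloneqq AP^{-1}$.
Then $P-Q=T^2P$, so $\|Pv-Qv\|\le\delta\|Pv\|$ for all $v$. Squaring gives
\[
  (1-\delta^2)\|Pv\|^2+\|Qv\|^2\le2\ip{Pv}{Qv}.
\]
Since $1-\delta^2=4\kappa/(\kappa+1)^2=1/\kappa'^2$, multiplying by $\kappa'$
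yields $\|B'v\|^2+\|C'v\|^2\le2\kappa'\ip{B'v}{C'v}$.
\end{proof}

\subsection{Iterating from the Trivial Factorization}\label{sec:iterate}

Start from
\[
  B_0\coloneqq A/\sqrt n,\qquad C_0\coloneqq\sqrt n\,I,\qquad
  \kappa_0\coloneqq2n,
\]
and obtain $(B_{i+1},C_{i+1},\kappa_{i+1})$ from $(B_i,C_i,\kappa_i)$ by the
step \eqref{eq:step}.

\begin{lem}[Error after $i$ rounds]\label{lem:rate}
Each pair $(B_i,C_i)$ is $\kappa_i$-balanced. If $2^i\ge2L$, then
$\kappa_i\le1+16\cdot4^{-2^i/L}$.
\end{lem}
\begin{proof}
We have $\|A\|\le\sum_{k<n}\|S^k\|=n$ and
$2\ip{Av}{v}=\|v\|^2+(\sum_kv_k)^2\ge\|v\|^2$. Therefore
\[
  \|B_0v\|^2+\|C_0v\|^2\le2n\|v\|^2\le4n\ip{Av}{v}=2\kappa_0\ip{B_0v}{C_0v}.
\]
The first claim follows by induction from Proposition~\ref{prop:balanced}.

Let $\ell_i\coloneqq\log\kappa_i\ge0$, so $\ell_0\le L$. Since
$\cosh y\le\min\{e^y,e^{y^2/2}\}$ for $y\ge0$,
\[
  \ell_{i+1}=\log\cosh(\ell_i/2)\le\min\{\ell_i/2,\ \ell_i^2/8\}.
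\]
As $L\ge3$, there is an integer $j\ge0$ with $L/4\le2^j\le L/2$. The first bound
gives $\ell_j/8\le1/2$. The second says that $\ell_{i+1}/8\le(\ell_i/8)^2$.
Hence
\[
  \ell_i/8\le2^{-2^{i-j}}\le4^{-2^i/L}\qquad\text{for all }i\ge j.
\]
If $2^i\ge2L$, then $i\ge j$ and $\ell_i\le1/2$, so
$\kappa_i=e^{\ell_i}\le1+2\ell_i\le1+16\cdot4^{-2^i/L}$.
\end{proof}

\subsection{Efficient Sampling via a Linear Recurrence}\label{sec:sampling}

To cover vector-valued streams, let the input be the rows $Z_0,\dots,Z_{n-1}$ of
a matrix $Z\in\R^{n\times m}$. A \emph{buffer} is a vector in $\R^m$ that is
kept from one step to the next.

\begin{lem}[Memory after $i$ rounds]\label{lem:stream}
Let $i\ge1$ and $d\ge2^{i-1}$ be integers. The rows of $C_i^{-1}Z$ can be
streamed using $d$ buffers, with space and time per step $O(dm)$. One more
buffer suffices for $B_iZ$.
\end{lem}
\begin{proof}
We first show that $C_i^{-1}=p(S)q(S)^{-1}$ for real polynomials with
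$p(0),q(0)>0$, $\deg p\le2^{i-1}$, and $\deg q<2^{i-1}$. By \eqref{eq:step},
\[
  C_{i+1}^{-1}=\frac{A^{-1}(B_i+C_i)}{2\sqrt{\kappa_{i+1}}}
  =\frac{C_i^{-1}+(I-S)C_i}{2\sqrt{\kappa_{i+1}}}.
\]
So we may start from $(p,q)=(1,\sqrt n)$ at $i=0$ and update
\begin{equation}\label{eq:poly}
  (p,\;q)\ \longmapsto\ \big(p^2+(1-x)q^2,\;\;2\sqrt{\kappa_{i+1}}\,pq\big).
\end{equation}
The constant terms stay positive. The degrees are $1$ and $0$ at $i=1$, and the
degree bounds follow by induction.

Let $p_j,q_j$ be the coefficients of $p,q$, padded with zeros, and set $Y_k=0$
for $k<0$. On reading $Z_k$, compute
\[
  Y_k\coloneqq\frac1{q_0}\Big(Z_k-\sum_{j=1}^dq_jY_{k-j}\Big)
  \qquad\text{and output}\qquad
  \widehat Z_k\coloneqq\sum_{j=0}^dp_jY_{k-j}.
\]
These equations say that $q(S)Y=Z$ and $\widehat Z=p(S)Y=C_i^{-1}Z$. Each step
takes $O(dm)$ operations, and we keep only the coefficients and the last $d$
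rows of $Y$. The rows of $B_iZ=A\widehat Z$ are the running sums of the outputs.
\end{proof}

The coefficients do not depend on the stream. They can be computed once from
\eqref{eq:poly} in time $O(d^2)$ and space $O(d)$, without forming any matrix.

\subsection{Putting Everything Together}\label{sec:together}

\begin{thm}[Main Theorem -- Formal version of Theorem~\ref{thm:main}]
\label{thm:formal}
Let $n,m,d\ge1$ be integers with $d\ge2L$, where $L=3+\log n$. There are
$B,C\in\Toe$ with $BC=A$ satisfying:
\begin{itemize}
\item \textbf{Near-optimality:}
\begin{equation}\label{eq:final}
  \|B\|_{2\to\infty}^2=\|C\|_{1\to2}^2=\MaxErr(B,C)
  \le\big(1+16\cdot4^{-d/L}\big)\,\OptT(n).
\end{equation}
\item \textbf{Efficiency:} Given the rows of $Z\in\R^{n\times m}$ as a stream,
the rows of $C^{-1}Z$ and of $BZ$ can be streamed with space and time per step
$O(dm)$.
\end{itemize}
In particular, the theorem applies to every
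$d\ge2+\big(\frac{12+4\log n}{\pi}\big)^2$, and for such $d$,
\begin{equation}\label{eq:explicit}
  \|B\|_{2\to\infty}-\|F\|_{2\to\infty}=\|C\|_{1\to2}-\|F\|_{1\to2}
  \le8\sqrt n\,\exp\Big(-\frac\pi2\sqrt d\Big).
\end{equation}
\end{thm}

The right side of \eqref{eq:explicit} is smaller than the bound
$16\sqrt n\exp(-\frac\pi2\sqrt{d-2})$ of \cite[Theorem~4.6]{DMPST24}. For
Theorem~\ref{thm:main}, take $m=1$ and $d=\lceil L\log_4(16L/\mu)\rceil\ge2L$.
Proposition~\ref{prop:opt} supplies the value of $\OptT(n)$ and the bound
$\OptT(n)\le L$, so the excess error in \eqref{eq:final} is at most
$16L\cdot4^{-d/L}\le\mu$.

\begin{proof}
Choose $i$ with $2^{i-1}\le d<2^i$. Let $(B,C)\coloneqq(tB_i,C_i/t)$, where
$t>0$ makes $\|Be_0\|=\|Ce_0\|$. This scaling preserves the product and
$\MaxErr$, and it multiplies both output streams by $t$. Efficiency follows from
Lemma~\ref{lem:stream}. By Proposition~\ref{prop:balanced} and
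Lemma~\ref{lem:rate},
\[
  \MaxErr(B,C)\le\kappa_i\|f\|^2\le\big(1+16\cdot4^{-d/L}\big)\|f\|^2.
\]
Together with \eqref{eq:norms} and Proposition~\ref{prop:opt}, this gives
\eqref{eq:final}.

Now suppose $d\ge2+\big(\frac{12+4\log n}{\pi}\big)^2=2+(4L/\pi)^2$. Then
$d\ge L^2\ge2L$ and $d/L\ge4\sqrt d/\pi$. Since $8\log4>\pi^2$, it follows that
$4^{-d/L}\le\exp(-\frac\pi2\sqrt d)$. Taking square roots in \eqref{eq:final},
and using $\sqrt{1+16y}\le1+8y$ and $\|f\|\le\sqrt n$, gives
\eqref{eq:explicit}.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{DMPST24}

\bibitem[AP24]{AP24}
J.~D. Andersson and R.~Pagh.
Streaming private continual counting via binning.
arXiv:2412.07093, 2024.

\bibitem[Bec13]{Bec13}
B.~Beckermann.
Optimally scaled Newton iterations for the matrix square root.
Workshop talk, 2013, as described in \cite{Gaw19}.

\bibitem[Bra86]{Bra86}
D.~Braess.
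\emph{Nonlinear Approximation Theory}. Springer, 1986.

\bibitem[CSS11]{CSS11}
T.-H.~H. Chan, E.~Shi, and D.~Song.
Private and continual release of statistics.
\emph{ACM Trans. Inf. Syst. Secur.} 14, 2011.

\bibitem[DMPST24]{DMPST24}
K.~Dvijotham, H.~B. McMahan, K.~Pillutla, T.~Steinke, and A.~Thakurta.
Efficient and near-optimal noise generation for streaming differential privacy.
arXiv:2404.16706, 2024.

\bibitem[DNPR10]{DNPR10}
C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum.
Differential privacy under continual observation.
\emph{STOC}, 2010.

\bibitem[FHU23]{FHU23}
H.~Fichtenberger, M.~Henzinger, and J.~Upadhyay.
Constant matters: Fine-grained error bound on differentially private continual
observation. \emph{ICML}, 2023.

\bibitem[Gaw19]{Gaw19}
E.~S. Gawlik.
Zolotarev iterations for the matrix square root.
\emph{SIAM J. Matrix Anal. Appl.} 40, 2019. arXiv:1804.11000.

\bibitem[Hig08]{Hig08}
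N.~J. Higham.
\emph{Functions of Matrices: Theory and Computation}. SIAM, 2008.

\bibitem[HKU25]{HKU25}
M.~Henzinger, N.~P. Kalinin, and J.~Upadhyay.
Binned group algebra factorization for differentially private continual
counting. arXiv:2504.04398, 2025.

\bibitem[Lan13]{Lan13}
E.~Landau.
Absch\"atzung der Koeffizientensumme einer Potenzreihe.
\emph{Arch. Math. Phys.} 21:42--50, 1913.

\bibitem[Mat93]{Mat93}
R.~Mathias.
The Hadamard operator norm of a circulant and applications.
\emph{SIAM J. Matrix Anal. Appl.} 14, 1993.

\bibitem[MNT20]{MNT20}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar.
Factorization norms and hereditary discrepancy.
\emph{Int. Math. Res. Not.}, 2020.

\bibitem[MP25]{MP25}
H.~B. McMahan and K.~Pillutla.
An inversion theorem for buffered linear Toeplitz (BLT) matrices and
applications to streaming differential privacy. arXiv:2504.21413, 2025.

\bibitem[New64]{New64}
D.~J. Newman.
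Rational approximation to $|x|$.
\emph{Michigan Math. J.} 11:11--14, 1964.

\bibitem[Nin70]{Nin70}
I.~Ninomiya.
Best rational starting approximations and improved Newton iteration for the
square root. \emph{Math. Comp.} 24:391--404, 1970.

\bibitem[Pil+25]{Pil25}
K.~Pillutla et al.
Correlated noise mechanisms for differentially private learning.
arXiv:2506.08201, 2025.

\bibitem[Rut63]{Rut63}
H.~Rutishauser.
Betrachtungen zur Quadratwurzeliteration.
\emph{Monatsh. Math.} 67, 1963.

\end{thebibliography}
\end{document}
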